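\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Almost sure limit theorems for functions\\ of arbitrary stationary Gaussian sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:}
We determine the square integrable functions $f$ for which convergence in law of the normalized sums of $f(X_k)$ implies the corresponding almost sure limit theorem, for every stationary Gaussian sequence $\{X_k\}$ such that the sums have a scaling exponent in $(0,1)$. The limit may be Gaussian or not, and no smoothness, decay of correlations or rate of convergence is assumed. There are three cases. If the first non-linear Hermite coefficient of $f$ has an even index, or if $f$ is linear, logarithmic averages always converge. If this index is odd but $f$ is not an odd function, they may fail to converge, whereas doubly logarithmic averages always do. If $f$ is odd and non-linear, no sequence of weights works for all Gaussian sequences.

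\medskip
\noindent{\bf Key words}: Almost sure limit theorem; Gaussian subordination; Hermite rank; long-range dependence; Wiener chaos.}

\section{Introduction}

Let $\xi_1,\xi_2,\ldots$ be independent copies of a centered random variable with unit variance, and set $G_n=(\xi_1+\cdots+\xi_n)/\sqrt n$. The limit law of $G_n$ can be read from a single trajectory: with probability one, for every bounded continuous $\varphi$,
\begin{equation}\label{aslt}
\frac1{\log n}\sum_{k=1}^n\frac1k\,\varphi(G_k)\longrightarrow E[\varphi(G_\infty)],
\end{equation}
where $G_\infty$ is standard normal. This almost sure central limit theorem goes back to L\'evy \cite{Levy}, Brosamler \cite{Bro}, Schatte \cite{Sch}, and Lacey and Philipp \cite{LP}. For independent variables the phenomenon is very general. Berkes and Cs\'aki \cite{BC} showed that, under mild conditions, every weak limit theorem has a weighted almost sure version; see also \cite{BD}.

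Let now $X=\{X_k\}_{k\in\mathbb Z}$ be a centered stationary Gaussian sequence with unit variance and covariance $\rho$. Let $\gamma$ be the standard Gaussian measure, and let $f=\sum_{m\ge1}c_mH_m$ be a non-zero centered element of $L^2(\gamma)$, expanded in Hermite polynomials. From now on,
\begin{equation}\label{def}
S_n(f)=\sum_{k=1}^nf(X_k),\qquad \sigma_n^2=\Var[S_n(f)],\qquad G_n=\frac{S_n(f)}{\sigma_n}.
\end{equation}
Depending on $\rho$ and $f$, the limit of $G_n$ may be Gaussian \cite{BM} or not \cite{DM,T79}. Bercu, Nourdin and Taqqu \cite{BNT} proved (\ref{aslt}) in several Gaussian limit cases, for Hermite polynomials and for smooth even functions. They left open the non-Gaussian limit case for Hermite variations of fractional Brownian motion, which was settled by Azmoodeh and Nourdin \cite{AN}; for early non-central results, see Lacey \cite{Lac}. Maini, Rossi and Zheng \cite{MRZ} treated Gaussian limits for integrals of Gaussian fields with no smoothness of $f$, assuming among other things a polynomial decay of the covariance and a rate in the fourth moment theorem. The proofs in \cite{AN,BNT,MRZ} rely on a rate of convergence in law.

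Our purpose is to decide whether convergence in law is enough by itself. We suppose only that $\sigma_n$ grows, in a weak sense, like a power of $n$ with exponent in $(0,1)$; see $(A_1)$ in Section \ref{s3}. The answer depends on the {\sl non-linear rank}
\[
q=\inf\{m\ge2:\,c_m\ne0\}.
\]
Theorem \ref{main}, our main result, gives the following classification.
\begin{itemize}
\item[1)] If $q$ is even or infinite, then convergence in law of $G_n$, to any limit, implies (\ref{aslt}), whatever the covariance. Examples, after centering, are $|x|$ and ${\bf 1}_{\{x>u\}}$ with $u\ne0$.
\item[2)] If $q$ is odd but $f$ is not an odd function, then (\ref{aslt}) can fail although $G_n$ satisfies the central limit theorem. It always holds with the weights $1/(k\log k)$ and the normalization $\log\log n$. An example is $H_3+H_4$.
\item[3)] If $f$ is odd and non-linear, then for every choice of weights there is a mixing Gaussian sequence for which the central limit theorem holds and its almost sure version fails. Examples are $x^3$ and ${\rm sign}(x)$.
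\end{itemize}

For the positive statements we never compare $G_n$ with its limit. We show instead that the averages of $\varphi(G_k)-E[\varphi(G_k)]$ vanish. The link between contractions and asymptotic independence used here comes from \cite{NNP} and was applied to almost sure theorems in \cite{AN}. The positivity of even powers of $\rho$ is also central in \cite{MN}. The main difficulty is to control the high chaoses almost surely, since their variance tends to zero with no rate and $|\rho|$ may come arbitrarily close to $1$ at arbitrarily large lags.

Section \ref{s2} collects the tools from Gaussian analysis. Section \ref{s3} contains a general criterion, whose proof is completed in Section \ref{s4} by the estimate on the high chaoses. In Section \ref{s5} we state the classification and apply the criterion to the classical limit theorems. The counterexamples are constructed in Section \ref{s6}.

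\section{Elements of Gaussian analysis}\label{s2}

We refer to \cite{NP} for multiple integrals $I_m$, contractions $\otimes_r$ and the Malliavin derivative $D$. We write $X_k=I_1(e_k)$, where the vectors $e_k$ span a Hilbert space $\HH$ and $\langle e_k,e_l\rangle=\rho(k-l)$. Then $H_m(X_k)=I_m(e_k^{\otimes m})$. The norm of $L^t(\gamma)$ is denoted by $\|\cdot\|_t$. The letters $c$ and $C$ denote positive constants which may change from line to line.

A function $h=\sum_m c_m(h)H_m$ has {\sl rank at least} $d$ if $c_m(h)=0$ for all $m<d$. In that case,
\begin{equation}\label{geb}
\big|E[h(X_i)h(X_j)]\big|=\Big|\sum_m m!\,c_m(h)^2\rho(i-j)^m\Big|\le|\rho(i-j)|^d\|h\|_2^2 .
\end{equation}
Let $V$ be a finite-dimensional subspace of $\HH$, and let $\beta_k$ be the norm of the projection of $e_k$ on $V$. Conditioning $h(X_k)$ on $I_1(V)$ multiplies its $m$th coefficient by $\beta_k^m$. Hence, if $h\in L^4(\gamma)$ has rank at least $d$,
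\begin{equation}\label{nelson}
\big\|E[h(X_k)\,|\,I_1(V)]\big\|_{L^4}\le(\sqrt3\,\beta_k)^d\|h\|_4 .
\end{equation}
This is Nelson's hypercontractivity inequality if $\sqrt3\beta_k\le1$, and Jensen's inequality otherwise. We also use that all $L^t$ norms, $2\le t<\infty$, are equivalent on a finite sum of chaoses.

By Schur's test, the Gram matrix of $e_{i+1}^{\otimes r},\ldots,e_{i+n}^{\otimes r}$ has norm at most $\sum_{|s|<n}|\rho(s)|^r$. This gives the Bessel type inequality
\begin{equation}\label{bessel}
\sum_{k=1}^n\|e_{i+k}^{\otimes r}\otimes_ru\|^2\le\|u\|^2\sum_{|s|<n}|\rho(s)|^r,\qquad u\in\HH^{\otimes m},\ m\ge r.
\end{equation}
Applying it with $r=m=p$ to each vector of an orthonormal basis of $V^{\otimes p}$, we get
\begin{equation}\label{bessel2}
\sum_{k=1}^n\beta_k^{2p}\le(\dim V)^p\sum_{|s|<n}|\rho(s)|^p .
\end{equation}

\begin{lemma}\label{var}
Let $F_k=\sum_{m=1}^QI_m(u_{m,k})$ with $u_{m,k}\in\HH^{\odot m}$ and $E[F_k^2]\le1$, and set
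$\theta_{k,l}=\max_{1\le r\le m\le Q}\|u_{m,k}\otimes_ru_{m,l}\|$.
Let $\varphi\in\mathcal C^1$ satisfy $|\varphi'(x)|\le C(1+|x|)$. Then, for all $\lambda_k\ge0$,
\[
\Var\Big[\sum_{k=1}^n\lambda_k\varphi(F_k)\Big]\le C\Big(\sum_{k=1}^n\lambda_k\Big)\Big(\sum_{k,l=1}^n\lambda_k\lambda_l\theta_{k,l}^2\Big)^{1/2},
\]
where $C$ depends only on $Q$ and $\varphi$.
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, the variance is at most
\[
\sum_{k,l}\lambda_k\lambda_lE\big|\varphi'(F_k)\varphi'(F_l)\langle DF_k,DF_l\rangle\big|
\le C\sum_{k,l}\lambda_k\lambda_l\|\langle DF_k,DF_l\rangle\|_{L^2}.
\]
By the product formula, the last norm is at most $C\sum\|u_{m,k}\otimes_ru_{m',l}\|$, the sum being over $m,m'\le Q$ and $1\le r\le m\wedge m'$. Fix $r$, regard $u_{m,k}$ as a Hilbert--Schmidt operator $A$ from $\HH^{\otimes(m-r)}$ to $\HH^{\otimes r}$, and put $T_{m,k}=AA^*$. Then $\|u_{m,k}\otimes_ru_{m',l}\|^2=\langle T_{m,k},T_{m',l}\rangle_{HS}$. Therefore
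\[
\sum_{k,l}\lambda_k\lambda_l\|u_{m,k}\otimes_ru_{m',l}\|^2\le\max_{r\le m\le Q}\Big\|\sum_k\lambda_kT_{m,k}\Big\|_{HS}^2\le\sum_{k,l}\lambda_k\lambda_l\theta_{k,l}^2 ,
\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The next lemma is a vector version of the diagram expansion of Taqqu \cite{T77}. Throughout the paper, $\tau=1/4$.

\begin{lemma}\label{diag}
Let $U_1,\ldots,U_s$, $s\le4$, be jointly Gaussian vectors, each of them standard. Assume that the cross-covariance matrix of $U_a$ and $U_b$ has norm $\beta_{ab}\le\tau$ for $a\ne b$. Let $\Phi_a\in L^{t_a}$ be a function of $U_a$, where $2\le t_a<\infty$ and $\sum_a1/t_a\le1$. Then
\[
E\Big[\prod_a\Phi_a\Big]=\sum_\nu T_\nu,\qquad |T_\nu|\le\prod_a\|J_{d_a}\Phi_a\|_{L^2}\prod_{a<b}(3\beta_{ab})^{\nu_{ab}} .
\]
Here $\nu$ runs over the loopless multigraphs on $\{1,\ldots,s\}$, $\nu_{ab}$ is the multiplicity of the edge $ab$, $d_a$ is the degree of $a$, and $J_d$ is the projection on the $d$th chaos. The multigraphs with no edge between a set $A$ and its complement contribute $E[\prod_{a\in A}\Phi_a]\,E[\prod_{a\notin A}\Phi_a]$.
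\end{lemma}

\begin{proof}
Suppose first that the $\Phi_a$ are polynomials. By the diagram formula, $T_\nu$ is $\prod_ad_a!/\prod_{a<b}\nu_{ab}!$ times the full contraction, along $\nu$, of the kernels of the $J_{d_a}\Phi_a$. These kernels have norms $\|J_{d_a}\Phi_a\|_{L^2}/\sqrt{d_a!}$. Each edge $ab$ carries an operator of norm $\beta_{ab}$, so by Cauchy--Schwarz the contraction is at most $\prod\beta_{ab}^{\nu_{ab}}$ times the product of these norms. Moreover,
\[
\frac{\prod_a\sqrt{d_a!}}{\prod_{a<b}\nu_{ab}!}=\prod_a\Big(\frac{d_a!}{\prod_{b\ne a}\nu_{ab}!}\Big)^{1/2}\le\prod_a3^{d_a/2}=\prod_{a<b}3^{\nu_{ab}} .
\]
The last assertion follows from the form of $T_\nu$. Since $3\tau<1$, the series is continuous for the $L^2$ norms of the $\Phi_a$. The general case follows by density of the polynomials in $L^{t_a}$.
\end{proof}

\section{A criterion for almost sure limit theorems}\label{s3}

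By {\sl weights} we mean numbers $\lambda_k\ge0$ such that $\Lambda_n=\lambda_1+\cdots+\lambda_n\to\infty$. The logarithmic weights are $1/k$. The doubly logarithmic weights are $1/(k\log k)$, with $\lambda_1=0$. We call $\{G_n\}$ {\sl self-averaging} for $\{\lambda_k\}$ if, almost surely, for every continuous $\varphi$ with $|\varphi(x)|\le C(1+x^2)$,
\begin{equation}\label{sa}
\frac1{\Lambda_n}\sum_{k=1}^n\lambda_k\big(\varphi(G_k)-E[\varphi(G_k)]\big)\longrightarrow0 .
\end{equation}
In that case, $\Lambda_n^{-1}\sum_{k\le n}\lambda_k\delta_{G_k}$ converges weakly to a law $\mu$, almost surely, if and only if the same averages of the laws of the $G_k$ converge to $\mu$. In particular, convergence in law of $G_n$ implies the almost sure limit theorem.

\begin{thm}\label{crit}
Let the notation be that of (\ref{def}). Assume that $\sigma_n>0$ for all $n$ and that, for some $\alpha>0$ and some integer $p\ge2$,
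\begin{align*}
(A_1)\qquad&c\,(l/k)^{\alpha}\le\sigma_l/\sigma_k\le C\,(l/k)^{1-\alpha}\quad\mbox{for all }1\le k\le l,\\
(A_2)\qquad&nW_n\le C\sigma_n^2\quad\mbox{for all }n,\quad\mbox{where }W_n=\sum_{|r|<n}|\rho(r)|^p .
\end{align*}
Then $\{G_n\}$ is self-averaging for the doubly logarithmic weights. If moreover $c_m=0$ for $2\le m<p$, it is self-averaging for the logarithmic weights. If $f$ is linear, this last conclusion holds under $(A_1)$ alone.
\end{thm}

\begin{rem}
By Potter's bounds \cite{BGT}, $(A_1)$ holds when $\sigma_n$ is regularly varying with index in $(0,1)$. The endpoints must be excluded, even for $f(x)=x$. Indeed, take $X_k=X_0$, or $X_k=(\xi_{k+1}-\xi_k)/\sqrt2$ with independent standard normal $\xi_k$. In both cases $G_n$ is standard normal, but the logarithmic averages have a random limit.
\end{rem}

\begin{proof}[Proof of Theorem \ref{crit}]
Conditions $(A_1)$ and $(A_2)$ give, for $k\le l$,
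\begin{equation}\label{basic}
\frac{kW_l}{\sigma_k\sigma_l}\le C\Big(\frac kl\Big)^{\alpha},\qquad \frac{W_k}k\le Ck^{-2\alpha},\qquad\frac1k\sum_{|r|<k}|\rho(r)|\le Ck^{-2\alpha/p},
\end{equation}
the last bound following from H\"older's inequality. Fix $Q\ge6p$ and write $G_k=F_k+R_k$, where
\[
F_k=\sum_{m=1}^QI_m(u_{m,k}),\qquad u_{m,k}=\frac{c_m}{\sigma_k}\sum_{i=1}^ke_i^{\otimes m},\qquad R_k=\frac{S_k(g_Q)}{\sigma_k},
\]
and $g_Q=\sum_{m>Q}c_mH_m$. Note that $\|u_{m,k}\|\le1$. In Steps 1 to 3, constants may depend on $Q$, and $k\le l$.

\medskip\noindent{\it Step 1.} We claim that, for $1\le r\le m\le Q$,
\begin{equation}\label{c1}
\|u_{m,k}\otimes_ru_{m,l}\|\le C(k/l)^{\alpha/(2Q)}\qquad\mbox{if $m=1$ or $m\ge p$.}
\end{equation}
Let $m\ge p$. The square of the left-hand side equals
\[
\frac{c_m^4}{\sigma_k^2\sigma_l^2}\sum_{i,i'\le k}\ \sum_{j,j'\le l}\rho(i-j)^r\rho(i'-j')^r\rho(i-i')^{m-r}\rho(j-j')^{m-r}.
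\]
By H\"older's inequality, the sum is at most $(kW_l)^{2r/m}(kW_k\,lW_l)^{1-r/m}$. So (\ref{c1}) follows from $(A_2)$ and (\ref{basic}).

Let $m=1$. Here we use only $(A_1)$. Let $\mu$ be the spectral measure of $\{c_1X_k\}$ on $(-\pi,\pi]$, and let $K_n(x)=|\sin(nx/2)/\sin(x/2)|$. Orthogonality of the chaoses gives $\int K_n^2d\mu\le\sigma_n^2$. Since $K_n\ge2n/\pi$ on $[-\pi/n,\pi/n]$, this interval has mass at most $C\sigma_n^2/n^2$; in particular $\mu\{0\}=0$. Also $K_n(x)\le\min(n,\pi/|x|)$. A dyadic decomposition yields
\[
\sigma_k\sigma_l|\langle u_{1,k},u_{1,l}\rangle|\le\int K_kK_l\,d\mu\le C\sum_{j\ge0}\min(k,2^j)\min(l,2^j)\,4^{-j}\sigma_{2^j}^2 .
\]
By $(A_1)$, the terms with $2^j\le k$ add up to at most $C\sigma_k^2$, and those with $2^j>l$ to at most $C(k/l)\sigma_l^2$. Both quantities are at most $C\sigma_k\sigma_l(k/l)^\alpha$. If $k<2^j\le l$, then $\sigma_{2^j}^2\le C\sigma_k(2^j/k)^{1-\alpha}\sigma_l(2^j/l)^\alpha$, so the $j$th term is at most $C\sigma_k\sigma_l(k/l)^\alpha$ as well. There are at most $1+\log_2(l/k)$ such terms, and (\ref{c1}) follows.

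\medskip\noindent{\it Step 2.} We claim that, for all $1\le r\le m\le Q$,
\begin{equation}\label{c2}
\|u_{m,k}\otimes_ru_{m,l}\|\le Ck\,l^{-\alpha/(2p)} .
\end{equation}
Put $v_i=\|e_i^{\otimes r}\otimes_ru_{m,l}\|$. The left-hand side is at most $Ck\max_iv_i$. The shift $e_i\mapsto e_{i+s}$, $s\ge1$, is unitary, and it moves $u_{m,l}$ by at most $2\sigma_s/\sigma_l$. Hence $v_i\le v_{i+s}+2\sigma_s/\sigma_l$. Average this inequality over $1\le s\le t=\lceil\sqrt l\,\rceil$. By (\ref{bessel}), (\ref{basic}) and $(A_1)$,
\[
v_i\le\Big(\frac1t\sum_{|s|<t}|\rho(s)|\Big)^{1/2}+C\Big(\frac tl\Big)^\alpha\le Cl^{-\alpha/(2p)} .
\]

\medskip\noindent{\it Step 3.} Let $\theta_{k,l}\le1$ be as in Lemma \ref{var}. We have
\[
\sum_{k,l\le n}\lambda_k\lambda_l\theta_{k,l}^2\le C\Lambda_n
\]
in both cases of the theorem. For the logarithmic weights, this follows from (\ref{c1}), because the other kernels vanish. For the doubly logarithmic weights, put $K=4p/\alpha$. Then $\sum_{k\le l\le k^K}\lambda_l$ is bounded in $k$, while (\ref{c2}) gives $\theta_{k,l}\le Cl^{-\alpha/(4p)}$ for $l>k^K$.

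Let $\varphi$ be as in Lemma \ref{var}, and let $Z_n=\sum_{k\le n}\lambda_k\varphi(F_k)$. We obtain $\Var[Z_n/\Lambda_n]\le C\Lambda_n^{-1/2}$. Let $n_j$ be the first $n$ such that $\Lambda_n\ge j^4$. By the Borel--Cantelli lemma, $(Z_n-E[Z_n])/\Lambda_n\to0$ almost surely along $\{n_j\}$. If $\varphi\ge0$, then $Z_n$ is non-decreasing and $E[Z_{n_{j+1}}-Z_{n_j}]=o(\Lambda_{n_j})$, so the convergence holds along all $n$. Adding a multiple of $1+x^2$ to $\varphi$ removes the sign condition. Thus (\ref{sa}) holds almost surely for $\{F_k\}$ and each such $\varphi$.

\medskip\noindent{\it Step 4.} If $f$ is linear, $R_k=0$. Otherwise, (\ref{geb}) and $(A_2)$ give $E[R_k^2]\le C\|g_Q\|_2^2$, and Proposition \ref{tail} below gives
\[
\limsup_{n\to\infty}\frac1{\Lambda_n}\sum_{k=1}^n\lambda_kR_k^2\le C\|g_Q\|_2^2\quad\mbox{a.s.},
\]
with $C$ independent of $Q$. The proposition is stated for the logarithmic weights, and Abel summation transfers it to the doubly logarithmic ones. By Step 3, the averages of $F_k^2$ have upper limit at most $1$. Now
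\[
|\varphi(G_k)-\varphi(F_k)|\le C|R_k|(1+|F_k|+|R_k|).
\]
By Cauchy--Schwarz, the upper limit of the modulus of the left-hand side of (\ref{sa}) is almost surely at most $C(\|g_Q\|_2+\|g_Q\|_2^2)$. Letting $Q\to\infty$ proves (\ref{sa}) for each $\varphi$ as in Lemma \ref{var}.

Finally, apply this to a countable family of $\mathcal C^1$ functions with compact support which is uniformly dense in $\mathcal C_c(\mathbb R)$, and to the functions $(|x|-j)_+^2$, $j\ge1$. The family $\{G_k^2\}$ is uniformly integrable, since $\{F_k\}$ is bounded in $L^4$ and $R_k$ is uniformly small in $L^2$. A continuous function of quadratic growth is the sum of an element of $\mathcal C_c(\mathbb R)$ and of a function bounded by $C(|x|-j)_+^2$, with $C$ independent of $j$. So (\ref{sa}) holds for all such functions on a single event of probability one.
\end{proof}

\section{An almost sure bound for the high chaoses}\label{s4}

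In the previous proof we relied on the following estimate. In this section $(A_1)$ and $(A_2)$ are in force, and $\sigma_k$ is still the standard deviation of $S_k(f)$.

\begin{prop}\label{tail}
There is a constant $C$ such that, for every $g\in L^2(\gamma)$ of rank at least $6p$,
\[
\limsup_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac{S_k(g)^2}{k\,\sigma_k^2}\le C\|g\|_2^2\quad\mbox{a.s.}
\]
\end{prop}

We shall expand the square, bound the strongly correlated pairs by the ergodic theorem, and treat the other pairs by a variance estimate. Write $\varrho_{ij}=|\rho(i-j)|$ and $h_i=h(X_i)$, and set
\[
B_k(h)=\frac1{\sigma_k^2}\sum_{i,i'\le k,\ \varrho_{ii'}\le\tau}h_ih_{i'} .
\]
The point of the next lemma is that the $L^4$ norm comes with a negative power of $k$.

\begin{lemma}\label{far}
If $h\in L^4(\gamma)$ has rank at least $6p$, then for $k\le l$,
\[
\big|\Cov[B_k(h),B_l(h)]\big|\le C\,(k/l)^{2\alpha/p}\big(\|h\|_2^4+k^{-\alpha/p}\|h\|_4^4\big).
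\]
\end{lemma}

\begin{proof}
We have to sum $|\Cov[h_ih_{i'},h_jh_{j'}]|$ over $i,i'\le k$ and $j,j'\le l$ such that $\varrho_{ii'},\varrho_{jj'}\le\tau$. We use repeatedly that $W_k\le2k$, that $\sum_{j\le l}\varrho_{ij}^p\le W_l$ for $i\le l$, and that $\sum_{i\le k}\varrho_{ij}^{2p}\le W_k$ for every $j$, by (\ref{bessel2}).

\medskip\noindent{\it Case 1: the four cross correlations are at most $\tau$.} Apply Lemma \ref{diag} to the four variables. The multigraphs contributing to the covariance have an edge between $\{i,i'\}$ and $\{j,j'\}$, and all their degrees are at least $6p$. So each vertex lies on an edge of multiplicity at least $2p$. These edges contain either a perfect matching or a star with three edges. Summing the geometric series, we bound the covariance by $C\|h\|_2^4$ times a sum of terms which, up to exchanging $i$ with $i'$ or $j$ with $j'$, are
\[
\varrho_{ii'}^{2p}\varrho_{jj'}^{2p}\varrho_{ij},\qquad
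\varrho_{ij}^{2p}\varrho_{i'j'}^{2p},\qquad
\varrho_{ii'}^{2p}\varrho_{ij}^{2p}\varrho_{ij'}^{2p},\qquad
\varrho_{ij}^{2p}\varrho_{i'j}^{2p}\varrho_{jj'}^{2p}.
\]
The sum of the first one is at most $kW_kW_l\sum_{|r|<l}|\rho(r)|\le C\sigma_k^2\sigma_l^2\,l^{-2\alpha/p}$. The sum of the second one is at most $(kW_l)^2$. The last two sums are at most $kW_kW_l^2\le2(kW_l)^2$. By (\ref{basic}), this case contributes at most $C\sigma_k^2\sigma_l^2(k/l)^{2\alpha/p}\|h\|_2^4$.

\medskip\noindent{\it Case 2: some cross correlation exceeds $\tau$.} By symmetry we may assume that $\varrho_{ij}>\tau$. There are at most $CkW_l$ such pairs $(i,j)$. Fix one of them. By (\ref{geb}), the products $|E[h_ih_{i'}]E[h_jh_{j'}]|$ add up, over $i'$ and $j'$, to at most $2kW_l\|h\|_2^4$. In view of (\ref{basic}), it is therefore enough to prove that
\begin{equation}\label{goal}
\sum_{i'\le k,\,j'\le l}\big|E[h_ih_jh_{i'}h_{j'}]\big|\le CkW_l\Big(\|h\|_2^4+\Big(\frac{W_k}k\Big)^{\frac1{2p}}\|h\|_4^4\Big).
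\end{equation}
Let $\beta_x$ be the norm of the projection of $e_x$ on $V={\rm span}(e_i,e_j)$. By (\ref{bessel2}), at most $CW_k$ indices $i'$ satisfy $\beta_{i'}>\tau$. For each of them, condition on $(X_i,X_j,X_{i'})$. H\"older's inequality, (\ref{nelson}) and (\ref{bessel2}) show that the sum over $j'$ is at most $CW_l\|h\|_4^4$. The indices with $\beta_{j'}>\tau$ are treated in the same way. Together they contribute at most $CW_kW_l\|h\|_4^4$.

Suppose now that $\beta_{i'},\beta_{j'}\le\tau$. We claim that
\begin{equation}\label{three}
\big|E[h_ih_jh_{i'}h_{j'}]\big|\le C\|h\|_2^4\,\varrho_{i'j'}^{2p}+C\|h\|_4^4\big((\beta_{i'}+\beta_{j'})\varrho_{i'j'}^{2p}+\beta_{i'}^{2p}\beta_{j'}^{2p}\big).
\end{equation}
If $\varrho_{i'j'}>\tau$, apply (\ref{geb}) to $h^2-\|h\|_2^2$. This gives
\[
E|h_ih_jh_{i'}h_{j'}|\le\tfrac12E[h_i^2h_{i'}^2+h_j^2h_{j'}^2]\le\|h\|_2^4+(\varrho_{ii'}+\varrho_{jj'})\|h\|_4^4 ,
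\]
and (\ref{three}) follows because $\varrho_{ii'}\le\beta_{i'}$ and $\varrho_{jj'}\le\beta_{j'}$. If $\varrho_{i'j'}\le\tau$, apply Lemma \ref{diag} to the three functions $h_ih_j$, $h_{i'}$ and $h_{j'}$. The first one is regarded as a function of an orthonormal basis of $I_1(V)$, and its $L^2$ norm is at most $\|h\|_4^2$. The multigraphs in which the first vertex is isolated contribute $E[h_ih_j]E[h_{i'}h_{j'}]$, which is bounded by the first term of (\ref{three}). In each of the others, either the edge $i'j'$ has multiplicity at least $2p$, or both remaining edges do. This gives the second term.

It remains to sum (\ref{three}). We have $\sum\varrho_{i'j'}^{2p}\le kW_l$. By (\ref{bessel2}), the sums of $\beta_{i'}^{2p}\beta_{j'}^{2p}$ and of $(\beta_{i'}^{2p}+\beta_{j'}^{2p})\varrho_{i'j'}^{2p}$ are at most $CW_kW_l$. By H\"older's inequality,
\[
\sum(\beta_{i'}+\beta_{j'})\varrho_{i'j'}^{2p}\le C(W_kW_l)^{\frac1{2p}}(kW_l)^{1-\frac1{2p}}=CkW_l(W_k/k)^{\frac1{2p}} .
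\]
Since $W_k\le2k$, the quantity $W_kW_l$ obeys the same bound. This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
By (\ref{basic}), the spectral measure of $X$ has no atom, so $X$ is ergodic \cite{Mar}. Let $n_s=2^{2^s}$ and
\[
\mathcal A_s(h)=2^{-s}\sum_{n_s<k\le n_s^2}\frac{S_k(h)^2}{k\sigma_k^2}.
\]
It suffices to show that $\limsup_s\mathcal A_s(g)\le C\|g\|_2^2$ almost surely. Note that $\sqrt{\mathcal A_s}$ is a seminorm, and that $E[\mathcal A_s(h)]\le C\|h\|_2^2$ if $h$ has rank at least $p$.

Let $\Pi$ be the orthogonal projection on the polynomials of degree less than $6p$. It satisfies $|\Pi h(x)|\le C\|h\|_{3/2}(1+|x|)^{6p}$. Put $b=\alpha/(4p)$, and let $g_s'$, $g_s''$ and $g_s'''$ be the restrictions of $g$ to the sets $\{|g|\le n_s^b\}$, $\{n_s^b<|g|\le n_s^9\}$ and $\{|g|>n_s^9\}$. Since $\Pi g=0$,
\[
g=(g_s'-\Pi g_s')+(g_s''-\Pi g_s'')+(g_s'''-\Pi g_s''').
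\]

{\it Large values.} By Chebyshev's inequality and Borel--Cantelli, almost surely $g_s'''(X_i)=0$ for all $i\le n_s^2$ once $s$ is large. Moreover $\|g_s'''\|_{3/2}^2=O(n_s^{-6})$, so that $E[\mathcal A_s(\Pi g_s''')]\le Cn_s^4\|\Pi g_s'''\|_2^2=O(n_s^{-2})$. Hence $\mathcal A_s(g_s'''-\Pi g_s''')\to0$ almost surely.

{\it Intermediate values.} A real number belongs to a bounded number of the intervals $(n_s^b,n_s^9]$. Thus
\[
\sum_sE[\mathcal A_s(g_s''-\Pi g_s'')]\le C\sum_s\|g_s''\|_2^2\le C\|g\|_2^2,
\]
and this term also tends to zero almost surely.

{\it Small values.} Let $h=g_s'-\Pi g_s'$. Then $\|h\|_2\le\|g\|_2$ and $\|h\|_4\le n_s^b+C\|g\|_2$. Also $|h|\le\bar g$, where $\bar g(x)=|g(x)|+C\|g\|_2(1+|x|)^{6p}$ does not depend on $s$. For each $i\le k$, at most $\tau^{-p}W_k$ indices $i'\le k$ satisfy $\varrho_{ii'}>\tau$. Using $2h_ih_{i'}\le h_i^2+h_{i'}^2$ for these pairs, and $(A_2)$, we get
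\[
\frac{S_k(h)^2}{\sigma_k^2}\le B_k(h)+\frac Ck\sum_{i=1}^k\bar g(X_i)^2 .
\]
By the ergodic theorem, the last term converges almost surely to $C\|\bar g\|_2^2\le C\|g\|_2^2$. By (\ref{geb}), $|E[B_k(h)]|\le C\|g\|_2^2$. Finally, $k^{-\alpha/p}\|h\|_4^4$ is bounded uniformly in $s$ and $k>n_s$, so Lemma \ref{far} gives
\[
\Var\Big[2^{-s}\sum_{n_s<k\le n_s^2}\frac{B_k(h)}k\Big]=O(2^{-s}).
\]
A last application of Borel--Cantelli shows that $\limsup_s\mathcal A_s(g_s'-\Pi g_s')\le C\|g\|_2^2$ almost surely.
\end{proof}

\section{Partial sums of non-linear functions: the classification}\label{s5}

Given $f$ and weights $\{\lambda_k\}$, we call $X$ a {\sl counterexample} if $X$ is mixing, $\sigma_n^2/n$ is slowly varying, $G_n$ converges in law to the standard normal distribution, and yet the sequence of measures $\Lambda_n^{-1}\sum_{k\le n}\lambda_k\delta_{G_k}$ is almost surely not tight. Note that a counterexample satisfies $(A_1)$.

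\begin{thm}\label{main}
Let $f$ be a non-zero centered element of $L^2(\gamma)$ with non-linear rank $q$.
\begin{itemize}
\item[1)] Suppose that $q$ is even or infinite. For every stationary Gaussian sequence such that $(A_1)$ holds, $\{G_n\}$ is self-averaging for the logarithmic weights.
\item[2)] Suppose that $q$ is odd and that $f$ is not an odd function. For every stationary Gaussian sequence such that $(A_1)$ holds, $\{G_n\}$ is self-averaging for the doubly logarithmic weights. On the other hand, there is a counterexample for any weights such that $\liminf_n\Lambda_n/\Lambda_{n^2}<1$.
\item[3)] Suppose that $f$ is odd and non-linear. Then there is a counterexample for any weights.
\end{itemize}
\end{thm}

\begin{rem}
The condition in 2) holds whenever $\Lambda_n\sim(\log n)^a$ with $a>0$, and in particular for the logarithmic weights. Hence convergence in law implies (\ref{aslt}) for all sequences satisfying $(A_1)$ {\sl if and only if} $q$ is even or infinite. Moreover, a single sequence of weights works for all of them {\sl if and only if} $f$ is linear or not odd.
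\end{rem}

\begin{proof}[Proof of Theorem \ref{main}, positive statements]
Linear functions are covered by Theorem \ref{crit}. Otherwise, let $p$ be the smallest even index such that $c_p\ne0$. Since the chaoses are orthogonal and $\rho^p\ge0$,
\begin{equation}\label{even}
4\sigma_n^2\ge\sigma_{2n}^2\ge p!\,c_p^2\sum_{|r|<2n}(2n-|r|)\rho(r)^p\ge p!\,c_p^2\,nW_n .
\end{equation}
So $(A_2)$ holds, and Theorem \ref{crit} applies. In case 1) we have $p=q$, which gives the logarithmic weights.
\end{proof}

The counterexamples are given in Section \ref{s6}. They do not occur in the classical regimes, whatever the parity of $q$.

\begin{cor}\label{classical}
Let $d=\inf\{m\ge1:c_m\neq0\}$. The sequence $\{G_n\}$ is self-averaging for the logarithmic weights in each of the following cases.
\begin{itemize}
\item[(a)] $\sum_r|\rho(r)|^d<\infty$ and $\lim\sigma_n^2/n>0$.
\item[(b)] $\rho(r)=r^{-\delta}L(r)$ for $r\ge1$, with $0<\delta<1/d$ and $L$ slowly varying.
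\item[(c)] $\rho\ge0$ and $(A_1)$ holds.
\end{itemize}
In particular, (\ref{aslt}) holds with a normal limit in case (a), and with the normalized Hermite distribution of order $d$ in case (b). In all three cases,
\[
\frac1{\log n}\sum_{k=1}^n\frac{S_k(f)^2}{k\,\sigma_k^2}\longrightarrow1\quad\mbox{a.s.}
\]
\end{cor}

\begin{proof}
In cases (a) and (b), take $p=\max(d,2)$. In case (a), $\sigma_n^2\asymp n$ and $W_n$ is bounded. In case (b), $\sigma_n^2\asymp n^2\rho(n)^d$ by \cite{DM,T79}, and $W_n\le Cn\rho(n)^d$ for large $n$ by Karamata's theorem. In both cases $\sigma_n$ never vanishes, since otherwise it would be bounded. The limit laws are given by \cite{BM} and \cite{DM,T79}. In case (c), either $f$ is linear or (\ref{even}) holds with $p=q$. The last assertion is (\ref{sa}) with $\varphi(x)=x^2$.
\end{proof}

Theorem \ref{main} and Corollary \ref{classical} contain the almost sure limit theorems for stationary sequences proved in \cite{BNT} and \cite{AN}.

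\section{Partial sums of non-linear functions: the case of odd rank}\label{s6}

We now construct the counterexamples of Theorem \ref{main}. Over a long range of values of $n$, the sum $S_n(f)$ will contain a small term which is the product of an almost frozen Gaussian variable and a fluctuating sum. Products of this kind were pointed out in \cite{AN} as a likely obstruction to almost sure theorems. In our construction they are negligible in law, but dominant infinitely often.

\begin{proof}[Proof of Theorem \ref{main}, negative statements]
Let $q\ge3$ be odd. We may assume that $\|f\|_2=1$. Put $b_m=m!\,c_m^2$ and $\Psi(x)=\sum_mb_mx^m$, so that $E[f(X_0)f(X_r)]=\Psi(\rho(r))$. Let $\kappa(x)=(1-|x|)_+$, which is positive definite.

\medskip\noindent{\it Step 1: the parameters.} Set
\[
\eta_j=(\log(j+2))^{-1/2},\qquad v_j=\prod_{i=1}^j(1+\eta_i),\qquad\delta_j=v_j-v_{j-1},
\]
with $v_0=1$. Then $\delta_j\le2^j$, $\eta_j/2\le\delta_j/v_j\le\eta_j$, and $v_j/j\to\infty$.

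There is $\theta>0$ such that, for arbitrarily large integers $L$, some integer $N>L$ satisfies $\Lambda_L\le(1-\theta)\Lambda_N$. When $f$ is not odd, the assumption on the weights allows us to take $N=\lceil L^{5/4}\rceil$, and we do so. Indeed, if $\Lambda_L/\Lambda_{\lceil L^{5/4}\rceil}$ tended to $1$, four iterations would give $\Lambda_L/\Lambda_{L^2}\to1$.

Starting from $T_0=1$, choose such pairs $(L_j,N_j)$ inductively, and define $T_j$, $a_j$, $\e_j$ by
\[
T_j=N_j^{6/5},\qquad a_j^{q+1/2}L_j=\delta_j,\qquad\e_j=a_j^{3/2}.
\]
We take $L_j$ so large that
\begin{equation}\label{sparse}
L_j\ge2^jT_{j-1},\qquad a_j\le64^{-j}/T_{j-1}.
\end{equation}

Let $Y^j$ and $\zeta^j$, $j\ge1$, be independent centered stationary Gaussian sequences, where $Y^j$ has covariance $y_j(r)=a_j\kappa(r/L_j)\cos(\pi r/2)$ and $\zeta^j$ has covariance $\kappa(r/T_j)$. The sequence $Z_k^j=\sqrt{\e_j}(-1)^k\zeta_k^j$ is stationary, with covariance $z_j(r)=\e_j(-1)^r\kappa(r/T_j)$. Define
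\[
X_k=\xi_k+\sum_{j\ge1}(Y_k^j+Z_k^j),
\]
where $\xi$ is an independent Gaussian white noise, scaled so that $E[X_k^2]=1$. For $r\ne0$, we have $\rho(r)=\sum_j(y_j(r)+z_j(r))$ and $|\rho(r)|\le1/2$. Since $\rho(r)\to0$, the sequence $X$ is mixing \cite{Mar}.

\medskip\noindent{\it Step 2: the main terms.} Let $P_k^j=a_j^{(q-1)/2}H_{q-1}(Y_k^j/\sqrt{a_j})$. The component of $S_n(f)$ in the $q$th chaos which has degree $1$ in $Z^j$ and degree $q-1$ in $Y^j$ is
\[
M_{j,n}=qc_q\sum_{k=1}^nZ_k^jP_k^j .
\]
The $M_{j,n}$, $j\ge1$, are independent, and orthogonal to $R_n=S_n(f)-\sum_jM_{j,n}$. As $q-1$ is even, $(-1)^r\cos(\pi r/2)^{q-1}$ is the indicator of the even integers. Hence $E[M_{j,n}^2]=n\delta_jh_j(n)$, where
\[
h_j(n)=\frac{qb_q}{L_j}\sum_{r\ {\rm even}}\kappa(r/n)\,\kappa(r/T_j)\,\kappa(r/L_j)^{q-1}.
\]
The function $h_j$ is non-decreasing, $h_j(n)\ge c$ for $n\ge L_j$, and
\begin{equation}\label{hj}
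h_j(n)\le C\min(1,n/L_j),\qquad h_j(2n)-h_j(n)\le C\min(L_j/n,\,n/L_j).
\end{equation}

\medskip\noindent{\it Step 3: the remainder.} We show that
\begin{equation}\label{rem}
E[R_n^2]\le Cn .
\end{equation}
We have $E[R_n^2]=\sum_{s<n}\sum_{|r|\le s}\Gamma(r)$, where $s\ge0$ and $\Gamma=\Psi(\rho)-qb_q\sum_jz_jy_j^{q-1}$. So it suffices to bound the partial sums of $\sum_{r\ge1}\Gamma(r)$. Let $T_{j-1}\le r<T_j$. The covariances of index less than $j$ vanish at $r$, and $\Psi$ is Lipschitz on $[-1/2,1/2]$. By (\ref{sparse}),
\[
\Gamma(r)=\Gamma_j(r)+O(64^{-j}/T_j),\qquad\mbox{where }\ \Gamma_j=\Psi(y_j+z_j)-qb_qz_jy_j^{q-1}.
\]
It is therefore enough to show that the sum of $\Gamma_j$ over any interval of positive integers is $O(4^{-j})$. Drop the index $j$ and expand $\Gamma_j$ into the terms $b_{s+t}\binom{s+t}sy^sz^t$. Here $s+t=1$ or $s+t\ge q$, and $(s,t)\ne(q-1,1)$. The monomial $y^sz^t$ is the product of $a^s\e^t$, of a monotone function with values in $[0,1]$, and of the periodic sequence $\cos(\pi r/2)^s(-1)^{rt}$. We distinguish three kinds of terms.
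\begin{itemize}
\item $s$ is odd, or $s=0$ and $t$ is odd. The periodic sequence has mean zero, so Abel summation bounds the sum of $y^sz^t$ by $Ca^s\e^t$. These terms contribute $O(a)$ in total.
\item $s\ge2$ is even. The sum of $y^sz^t$ is at most $La^{s+3t/2}$ in modulus. Either $s+t\ge q+1$, or $s+t=q$ and $t\ge3$. These terms contribute $O(La^{q+1})=O(\delta\sqrt a)$.
\item $s=0$ and $t$ is even, so that $t\ge q+1$. These terms are absent if $f$ is odd. Otherwise $T\le CL^{3/2}$, and they contribute $O(T\e^{q+1})=O(\delta^{3/2}a^{3/4})$.
\end{itemize}
Since $\delta_j\le2^j$ and $a_j\le64^{-j}$, all three contributions are $O(4^{-j})$. This proves (\ref{rem}).

\medskip\noindent{\it Step 4: the central limit theorem.} Let $\ell(n)=\sum_i\delta_ih_i(n)$, and suppose that $L_j\le n<L_{j+1}$. By (\ref{sparse}), $\sum_{i\ge j+2}\delta_in/L_i\le1$. Together with (\ref{hj}), this gives $\ell(n)\asymp v_j$, $\max_i\delta_ih_i(n)=o(v_j)$, and
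\[
\ell(2n)-\ell(n)\le C\Big(\sum_{i\le j}2^{i-j}\delta_i+\delta_{j+1}+1\Big)=o(v_j).
\]
As $\ell$ is non-decreasing, it is slowly varying. By (\ref{rem}), $\sigma_n^2\sim n\ell(n)$ and $R_n/\sigma_n\to0$ in $L^2$. Moreover $E[M_{i,n}^4]\le C(E[M_{i,n}^2])^2$, by hypercontractivity. Lyapunov's theorem, applied to the independent variables $M_{i,n}/\sigma_n$, shows that $G_n$ converges in law to the standard normal distribution.

\medskip\noindent{\it Step 5: failure of the almost sure theorem.} The events
\[
A_j=\{|\zeta_0^j|\ge\sqrt{\log j}\,\},\qquad j\ge2,
\]
are independent, and $P(A_j)\ge c/j$. Let $L_j\le n\le N_j$, so that $\sigma_n^2\asymp nv_j$. Write
\[
M_{j,n}=\zeta_0^jU_n+\Delta_n,\qquad U_n=qc_q\sqrt{\e_j}\sum_{k=1}^n(-1)^kP_k^j .
\]
The summands of $U_n$ have non-negative covariances, and $E[U_n^2]\asymp n\delta_j$ as in Step 2. Since $E[(\zeta_k^j-\zeta_0^j)^2]\le2N_j/T_j$ for $k\le n$, we get $E[\Delta_n^2]\le2N_j^{-1/5}E[U_n^2]$. The $M_{i,n}$ with $i\ne j$ are independent of $A_j$. Therefore
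\[
E\Big[\Big(G_n-\frac{\zeta_0^jU_n}{\sigma_n}\Big)^2\,\Big|\,A_j\Big]\le2+\frac{2E[(R_n+\Delta_n)^2]}{\sigma_n^2P(A_j)}\le2+Cj\big(v_j^{-1}+N_j^{-1/5}\big)\le C .
\]
The variable $U_n$ is independent of $A_j$ and belongs to the chaos of order $q-1$. By the Paley--Zygmund inequality, $P(U_n^2\ge E[U_n^2]/2)\ge c_0$, where $c_0>0$ depends only on $q$. On the intersection of this event with $A_j$,
\[
|\zeta_0^jU_n|/\sigma_n\ge c\sqrt{\eta_j\log j}\longrightarrow\infty .
\]
Fix $x>0$ and let $\varphi(y)=\min(1,(|y|-x)_+)$. We have shown that, for $j$ large, $E[\varphi(G_n)\,|\,A_j]\ge c_0/2$ for all $n\in[L_j,N_j]$.

Put $\Xi_n=\Lambda_n^{-1}\sum_{k\le n}\lambda_k\varphi(G_k)$ and $\pi_0=\theta c_0/4$. For $j$ large, $E[\Xi_{N_j}|A_j]\ge2\pi_0$. As $\Xi_n\le1$, the events $A_j'=A_j\cap\{\Xi_{N_j}\ge\pi_0\}$ satisfy $P(A_j')\ge\pi_0P(A_j)$. Consequently $\sum_jP(A_j')=\infty$ and, for large $i\ne j$,
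\[
P(A_i'\cap A_j')\le P(A_i)P(A_j)\le\pi_0^{-2}P(A_i')P(A_j').
\]
By the Kochen--Stone lemma \cite{KS}, infinitely many $A_j'$ occur with probability at least $\pi_0^2$. So $\limsup_n\Xi_n\ge\pi_0$ with positive probability.

Shifting $X$ changes $G_k$ by $(f(X_{k+1})-f(X_1))/\sigma_k$. This tends to zero almost surely, because $f\in L^2(\gamma)$ and $\sigma_k\ge c\sqrt k$. Hence $\limsup_n\Xi_n$ is shift invariant, and by ergodicity it is at least $\pi_0$ almost surely. Since $\pi_0$ does not depend on $x$, the measures $\Lambda_n^{-1}\sum_{k\le n}\lambda_k\delta_{G_k}$ are almost surely not tight.
\end{proof}

\end{document}
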